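\documentclass[twoside]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Jac}{\mathcal{J}}
\newcommand{\Lg}{\mathcal{L}}

\title{Non-associative Brackets, the $N=4$ Barrier and Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I prove that a classical superconformal algebra with central charge and
$N\geq 5$ global supersymmetries needs generators of every spin
$s\geq\frac32$, provided that it is unitary or has no spin-$\frac12$
fields. The brackets may be non-linear and the Jacobi identity is not
assumed. For finitely many fields this gives the sharp bound $N\leq4$. The
non-associative $N=8$ SCA is shown to have no exact Sugawara realization,
and its KdV equation to have only one supersymmetry. On the same sixteen
fields I construct an $N=6$ KdV equation and prove that six is the maximum.
\end{abstract}

\section{INTRODUCTION}

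The dispersive term of a super-KdV equation comes from the central charge of
its Poisson algebra. The known restrictions on central extensions therefore
limit the supersymmetry of such equations. For linear superconformal
algebras which obey the Jacobi identity the limit is $N=4$ \cite{RS,Kac}, and
it is reached by the KdV equation of \cite{DI}.

Algebras with more supercurrents are known. They have quadratic brackets
\cite{KB,FLB} or field-dependent structure constants \cite{CP}. In the
quadratic ones the charges close on the momentum plus bilinears in the
currents, which is not the supersymmetry algebra. Extensions of KdV to large
$N$ on larger multiplets were proposed in \cite{GR}.

A different route is suggested by the link between supersymmetry and division
algebras \cite{KT}. The non-associative $N=8$ superconformal algebra (SCA) of
\cite{ESTVS} is linear and has a central charge, but violates the Jacobi
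identity. Toppan \cite{Top}, reporting on work with Carrion and Rojas
\cite{CRT,CRT2}, presented two results about it. The first is a Sugawara
construction from a superaffine Malcev algebra, in a limit of infinite level.
The second, which is his main result, is a hamiltonian $N=8$ extension of KdV.

My purpose is to find out how far this route can lead. The answer has three
parts.

Theorem 1 extends the bound $N\leq 4$ to arbitrary polynomial brackets, with or
without the Jacobi identity, under a positivity condition which is needed only
when spin-$\frac12$ fields are present. Five supersymmetries force an infinite
tower of higher-spin generators.

Theorem 2 shows that the Sugawara construction cannot be made exact, for any
level, any ansatz and any superaffine algebra with an invariant metric.

Theorem 3 corrects the main result of \cite{Top,CRT2}. The hamiltonian given
there is indeed invariant under eight supersymmetries, but its equations of
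motion are invariant under only one. On the same fields I raise this number to
six, by an explicit equation, and prove that seven is impossible.

The closest result to Theorem 1 that I know is in \cite{LL}, where a
higher-spin current is found in the stress tensor multiplet for $N\geq7$,
starting from a given finite-dimensional superconformal algebra. No such algebra
is assumed here. Quantum orbifolds with large $N$ are studied in \cite{FGLR};
my results concern classical brackets only. The use of the modes which preserve
the vacuum goes back to \cite{BW}.

\section{GENERALIZED POISSON BRACKETS AND EXTENDED SUPERSYMMETRIES}

Let me first specify the brackets. Let $V=\bigoplus V_s$,
$s=0,\frac12,1,\dots$, be a real supercommutative algebra graded by the spin,
with $V_0=\mathbf{R}$ and $\dim V_s<\infty$. Fields of half-integer spin are odd. A
derivation $\partial$, also written as a prime, raises the spin by one. I put
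$V_+=\bigoplus_{s>0}V_s$.

In the notation of \cite{BDK}, where $\lambda^n$ stands for
$\partial_y^n\delta(x-y)$, a bracket is written
$[a_\lambda b]=\sum_n\frac{\lambda^n}{n!}a_{(n)}b$, with $a_{(n)}b$ of spin
$s_a+s_b-n-1$. It obeys the Leibniz rule and
\begin{equation}
[a'{}_\lambda b]=-\lambda[a_\lambda b],\qquad
[a_\lambda b]=-(-1)^{|a||b|}[b_{-\lambda-\partial}a].
\end{equation}
The jacobian
\begin{equation}
\Jac(a_\lambda b_\mu e)=[a_\lambda[b_\mu e]]
-(-1)^{|a||b|}[b_\mu[a_\lambda e]]-[[a_\lambda b]_{\lambda+\mu}e]
\end{equation}
is skew-symmetric and obeys the Leibniz rule in each argument. It is not
required to vanish. I call $a$ a \emph{Jacobi field} if $\Jac(a_\lambda b_\mu e)=0$
for all $b,e$. Its modes then have the graded commutators
\begin{equation}\label{modes}
[a_{(m)},b_{(n)}]=\sum_j\binom mj(a_{(j)}b)_{(m+n-j)}.
\end{equation}

The first two assumptions say that the bracket is conformally invariant and
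supersymmetric.

\medskip\noindent
(H1) There is a Jacobi field $T\in V_2$ with
$[T_\lambda T]=(\partial+2\lambda)T+\frac c{12}\lambda^3$ and $c\neq0$. Moreover
$T_{(0)}=\partial$, the operator $L_0=T_{(1)}$ measures the spin, and
$L_1=T_{(2)}$ annihilates $V_1$.

\medskip\noindent
(H2) There are $Q_1,\dots,Q_N\in V_{3/2}$ with $L_1Q_i=0$. The operators
$D_i=Q_{i(0)}$ are derivations of the bracket, and
$D_iQ_j+D_jQ_i-4\delta_{ij}T\in\partial V$.

\medskip\noindent
The last condition is $\{\int Q_i,\int Q_j\}=4\delta_{ij}\int T$.

By (H1), $V_+$ is a sum of $sl(2)$ modules with positive lowest weights. Hence
$\partial$ is injective on $V_+$, and $V_+$ is spanned by the derivatives of
quasi-primary fields, those in $\ker L_1$. Invariance under $L_1$ implies, as
usual, that the bracket of quasi-primaries of different spins has no constant
term. The modes $a_{(n)}$, $n\leq 2s_a-2$, of a quasi-primary therefore
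preserve $V_+$.

For $a,b\in V_s$ and $s=\frac12,1,\frac32$, write the constant term of
$[a_\lambda b]$ as
\begin{equation}
\tfrac c3\,\epsilon_s\langle a,b\rangle\lambda^{2s-1},\qquad
\epsilon_{1/2}=\epsilon_1=-1,\quad\epsilon_{3/2}=1.
\end{equation}
This defines symmetric forms, which vanish on products of fields. I call $V$
\emph{unitary} if they are positive definite on $V_{1/2}$ and positive
semidefinite on $V_1$ and $V_{3/2}$. The last assumption is

\medskip\noindent
(H3) Either $V_{1/2}=0$ or $V$ is unitary.

\medskip\noindent
\textbf{Theorem 1.} \emph{If (H1)--(H3) hold with $N\geq5$, then every set of
homogeneous generators of the differential algebra $V$ contains at least two
fields of each spin $\frac32,2,\frac52,\dots$. In particular $N\leq4$ if $V$ is
finitely generated.}

\medskip
The proof takes the rest of this section and the next two. It begins by
recovering part of the Jacobi identity. A Jacobi field $a$ acts as a derivation
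of all brackets, so for any field $f$
\begin{align}
[a_\nu\Jac(f_\lambda b_\mu e)]={}&\Jac([a_\nu f]_{\nu+\lambda}b_\mu e)\nonumber\\
&\pm\Jac(f_\lambda[a_\nu b]_{\nu+\mu}e)\pm\Jac(f_\lambda b_\mu[a_\nu e]).\label{cov}
\end{align}
Take $a=T$, $f=Q_i$ and $\lambda=0$. Since $D_i$ is a derivation of the
bracket, only the first term on the right survives. As
$[T_\nu Q_i]=(\partial+\frac32\nu)Q_i$, it equals
$\frac\nu2\Jac(Q_{i\,\nu}b_\mu e)$. Thus $Q_i$ is a Jacobi field. Formula
(\ref{cov}) also shows that brackets of Jacobi fields are Jacobi fields. So the
span $\Lg$ of all iterated brackets of the $Q_i$, and of their derivatives,
consists of Jacobi fields. From now on I compute in $\Lg$.

Put $S_i=Q_{i(1)}$. Then $[L_1,D_i]=S_i$ and $[S_i,\partial]=D_i$, and by
skew-symmetry $J_{ij}=\frac12S_iQ_j$ is antisymmetric. Write
$D_iQ_j+D_jQ_i-4\delta_{ij}T=B'$. Applying $L_1$ gives $B=0$. Therefore
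\begin{equation}\label{QQ}
[Q_{i\,\lambda}Q_j]=\delta_{ij}\bigl(2T+\tfrac c3\lambda^2\bigr)
+(\partial+2\lambda)J_{ij}.
\end{equation}
The central term here is fixed by applying $D_i$ to $[Q_{j\,\lambda}T]$ and
using $D_iT=\frac12Q_i'$. With $M_{ij}=J_{ij(0)}$, (\ref{modes}) gives
\begin{equation}\label{alg}
\{D_i,D_j\}=2\delta_{ij}\partial,\quad\{S_i,S_j\}=2\delta_{ij}L_1,\quad
\{S_i,D_j\}=2\delta_{ij}L_0+M_{ij}.
\end{equation}

For a current $I\in\Lg_1$ I write $I\cdot b=I_{(0)}b$, or $[I,b]$ if $b$ is also
a current. This action commutes with $L_1$ and is skew for the forms above.
Skew-symmetry of the bracket gives
\begin{equation}\label{IQ}
I\cdot Q_k=-D_kI+(S_kI)'.
\end{equation}
Let $a\in\Lg_{1/2}$, and let $G,\tilde G\in\Lg_{3/2}$ be quasi-primary. Then
$S_ka=0$, so (\ref{alg}) and (\ref{IQ}) give $(D_ka)\cdot Q_k=0$, with no sum.
The constant terms of the Jacobi identities for $(Q_k,I,D_kI)$, $(Q_k,a,I)$
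and $(I,G,\tilde G)$ give respectively
\begin{gather}
\langle D_kI,D_kI\rangle=\langle I,I\rangle,\qquad
\langle D_ka,I\rangle=\langle a,S_kI\rangle,\label{F1}\\
\langle I,G_{(1)}\tilde G\rangle=-2\langle I\cdot G,\tilde G\rangle.\label{F2}
\end{gather}
Also $\langle a',a'\rangle=\langle a,a\rangle$ and $\langle Q_i,Q_j\rangle=\delta_{ij}$.

\section{SUPERCURRENT MULTIPLETS AND SPIN-$\frac12$ FIELDS}

In this section and the next, different index letters denote different values
and there is no summation. We have $D_iQ_j=J_{ij}'$ and $S_iQ_j=2J_{ij}$. With
(\ref{alg}) and (\ref{IQ}) this gives
\begin{gather}
D_iJ_{ij}=Q_j,\qquad S_iJ_{ij}=0,\qquad M_{ij}Q_i=-Q_j,\nonumber\\
S_kJ_{ij}=\phi_{ijk},\qquad M_{ij}Q_k=\chi_{ijk},\qquad
D_kJ_{ij}=-\chi_{ijk}+\phi_{ijk}'.\label{table}
\end{gather}
The fields $\phi$ and $\chi$ so defined are quasi-primary, of spins $\frac12$
and $\frac32$. They are totally antisymmetric, because different $D$'s
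anticommute and so do different $S$'s. By (\ref{F1}),
$\langle J_{ij},J_{ij}\rangle=1$. Put $K_{ij|k}=D_k\phi_{ijk}$.

Three identities are needed. Applying $M_{12}$ to $2J_{23}=S_2Q_3$ gives
$[J_{12},J_{23}]=J_{13}+\frac12S_2\chi_{123}$. From
$\chi_{123}=-D_2J_{31}+\phi_{312}'$ we get $S_2\chi_{123}=2J_{13}-2K_{13|2}$.
Hence
\begin{equation}\label{I1}
[J_{12},J_{23}]=2J_{13}-K_{13|2}.
\end{equation}

Next, $M_{12}^2Q_3=M_{12}M_{23}Q_1=[J_{12},J_{23}]\cdot Q_1+Q_3$. Using
(\ref{I1}), and then exchanging $1$ and $2$, we find
\begin{equation}\label{I2}
\eta:=(M_{12}^2+1)Q_3=-K_{13|2}\cdot Q_1=-K_{23|1}\cdot Q_2.
\end{equation}

Finally, let
\[
a_1=-D_1\phi_{234},\quad a_2=D_2\phi_{134},\quad
a_3=-D_3\phi_{124},\quad a_4=D_4\phi_{123},
\]
and $Y=[J_{12},J_{34}]$. The field $D_4D_3J_{12}$ is totally antisymmetric, so
it equals $D_2D_1J_{34}$. Applying $L_1$ to both gives
$Y+a_3+a_4=-Y+a_1+a_2$, that is
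\begin{equation}\label{I3}
2[J_{12},J_{34}]=a_1+a_2-a_3-a_4.
\end{equation}

\medskip\noindent
\textbf{Lemma.} \emph{If (H1)--(H3) hold with $N\geq5$, all $\phi_{ijk}$ vanish.}

\medskip
Only the unitary case needs a proof. Write $\equiv$ for equality modulo fields
of zero norm. The currents of $\Lg$ modulo such fields form a finite-dimensional
Lie algebra $\mathfrak r$ with a positive invariant form, hence a compact one.
By (\ref{F2}), $\mathfrak r$ acts on the spin-$\frac32$ quasi-primaries of $\Lg$
modulo null ones. The proof has four steps.

\emph{(i) The $a_l$ agree in $\mathfrak r$.} By (\ref{alg}) and (\ref{table}),
\[
S_4a_4=\phi_{123},\qquad S_4a_3=-M_{43}S_4J_{12}=\phi_{123}-S_4Y.
\]
So (\ref{I3}) gives $S_4(a_1+a_2+a_3-3a_4)=0$, and (\ref{F1}) gives
$\langle a_4,a_1+a_2+a_3-3a_4\rangle=0$. A permutation of the indices permutes
the $a_l$ up to a common sign. Adding the four resulting relations yields
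\[
\sum_{l<m}\langle a_l-a_m,a_l-a_m\rangle=0.
\]
Thus $D_l\phi_{ijk}$ is totally antisymmetric in $\mathfrak r$.

The assumptions are invariant under orthogonal changes of the $Q_i$. Replacing
$Q_3,Q_4$ by $(Q_3\pm Q_4)/\sqrt2$ turns $a_3\equiv a_4$ into
$K_{12|3}\equiv K_{12|4}$. So the class $K_{ij}\in\mathfrak r$ of $K_{ij|k}$
does not depend on $k$.

\emph{(ii) Two commuting pairs.} For $j=1,2$ let $U_j=D_5\phi_{j34}$. By (i),
for each $l\in\{j,3,4\}$ the current $U_j$ is equivalent to one of the form $D_la$.
Hence $U_j\cdot Q_l\equiv0$. For $l,m\in\{j,3,4\}$ and any current $I$,
(\ref{F2}) gives
\[
\langle[U_j,J_{lm}],I\rangle=-\langle[I,U_j]\cdot Q_l,Q_m\rangle=0.
\]
By (\ref{I1}), $K_{j3|4}=2J_{j3}-[J_{j4},J_{43}]$. It follows that
$[U_j,K_{j3}]=0$ in $\mathfrak r$.

\emph{(iii) A solvable subalgebra.} Put $D=D_4+iD_5$ and $S=S_4+iS_5$. Then
$D^2=\{S,D\}=0$. For $a,b\in\Lg_{1/2}\otimes\mathbf C$, with the forms extended
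bilinearly,
\[
[Da,Db]=D\bigl((Da)\cdot b\bigr),\qquad
\langle Da,Db\rangle=\langle a,SDb\rangle=0.
\]
The classes of the $Da$ therefore form an isotropic subalgebra
$\mathfrak b\subset\mathfrak r\otimes\mathbf C$.

This subalgebra is solvable. Otherwise it would contain an $sl(2)$, whose
Cartan element $h$ has real eigenvalues in the adjoint representation, not all
zero. On each simple ideal of $\mathfrak r$ our form is a negative multiple of
the Killing form. This would give $\langle h,h\rangle<0$, against isotropy.

By Lie's theorem, $\mathrm{ad}\,\mathfrak b$ is triangular in some orthonormal
basis of the hermitian space $\mathfrak r\otimes\mathbf C$. Now $\mathfrak b$
contains $D\phi_{j34}\equiv K_{j3}+iU_j$, whose adjoint action is a normal
operator by (ii). A normal triangular matrix is diagonal, and so is its
antihermitian part. Hence $\mathrm{ad}\,K_{13}$ and $\mathrm{ad}\,K_{23}$
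commute. The element $[K_{13},K_{23}]$ is then central. Being a commutator, it is
also orthogonal to the centre, so it vanishes in $\mathfrak r$.

\emph{(iv) Conclusion.} Use (\ref{F2}), (\ref{I2}) and $K_{23|1}\cdot Q_1=0$:
\[
0=\langle[K_{13},K_{23}],J_{12}\rangle
=-\langle K_{13|2}\cdot Q_1,K_{23|1}\cdot Q_2\rangle=-\langle\eta,\eta\rangle.
\]
By semidefiniteness,
$0=\langle\eta,Q_3\rangle=1-\langle\chi_{123},\chi_{123}\rangle$. On the other
hand (\ref{F1}) and (\ref{table}) give
\[
1=\langle D_3J_{12},D_3J_{12}\rangle
=\langle\chi_{123},\chi_{123}\rangle+\langle\phi_{123},\phi_{123}\rangle.
\]
So $\phi_{123}$ has zero norm and vanishes. The same argument applies to any
triple of indices, which proves the lemma.

\section{THE HIGHER-SPIN TOWER FOR $N\geq5$}

I now split the Virasoro field into two commuting halves and find a current
which has weight $\frac12$ under each of them.

Put $\chi=\chi_{123}$. By the lemma, (\ref{I2}) and (\ref{I3}), we have
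$M_{12}^2Q_3=-Q_3$, and $[J_{ij},J_{kl}]=0$ for four different indices. For
$l=4,5$ it follows that
\begin{equation}\label{Schi}
S_l\chi=-S_lD_3J_{12}=-M_{l3}J_{12}=0.
\end{equation}
The derivation $M_{12}$ annihilates $T$. Applying it twice to
$[Q_{3\,\lambda}Q_3]=2T+\frac c3\lambda^2$ gives
$[\chi_\lambda\chi]=2T+\frac c3\lambda^2$. By (\ref{Schi}),
$[Q_{4\,\lambda}\chi]$ is $D_4\chi$ plus a constant times $\lambda^2$, and so it
equals $[\chi_\lambda Q_4]$. Therefore the quasi-primary fields
$G^\pm=\frac12(Q_4\pm\chi)$ satisfy
\begin{equation}
[G^+{}_\lambda G^-]=0,\qquad
[G^\pm{}_\lambda G^\pm]=2T^\pm+\mathrm{const}\cdot\lambda^2,\qquad
T^\pm=\tfrac12T\pm\tfrac14D_4\chi.
\end{equation}

Since $T^\mp$ commutes with $G^\pm$, the field $T^\pm$ acts on $G^\pm$ as $T$
does. Let $D^\pm=G^\pm_{(0)}$, $S^\pm=G^\pm_{(1)}$ and $L_0^\pm=T^\pm_{(1)}$.
Operators with opposite signs supercommute, and
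\begin{equation}\label{osp}
\{S^\pm,D^\pm\}=2L_0^\pm,\qquad[L_0^\pm,D^\pm]=\tfrac12D^\pm.
\end{equation}

The fifth supercurrent supplies the current $J=J_{45}$. We have $S_4J=0$ and
\[
\chi_{(1)}J=[M_{12},S_3]J_{45}=M_{12}\phi_{453}-S_3[J_{12},J_{45}]=0.
\]
Thus $S^\pm J=0$. Moreover, by (\ref{Schi}),
\[
2(L_0^+-L_0^-)J=\{D_4,\chi_{(1)}\}J=\chi_{(1)}Q_5=-S_5\chi=0.
\]
Hence $L_0^\pm J=\frac12J$.

The operators $D^\pm$ and $S^\pm$ preserve $V_+$ and are derivations of the
product. They therefore act on $R=V_+/V_+^2$, the space of fields modulo
composite ones. The class of $J$ is not zero, because $\langle J,J\rangle=1$.
Consider the classes
\[
v_{mn}=(D^+)^m(D^-)^nJ\in R,\qquad m,n\geq0.
\]
By (\ref{osp}), $S^+v_{mn}=c_mv_{m-1,n}$ with $c_0=0$ and $c_m+c_{m-1}=m$. So
$c_m=\lceil m/2\rceil$, which is positive for $m>0$. In the same way
$S^-v_{mn}=\pm c_nv_{m,n-1}$. Each $v_{mn}$ can thus be lowered to a non-zero
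multiple of $J$, and is itself non-zero. The $v_{mn}$ are linearly independent,
since their pairs of $L_0^\pm$ eigenvalues differ.

At spin $1+\frac r2$, with $r\geq1$, they span a space of dimension $r+1$. The
operator $L_1=(S^++S^-)^2$ maps it into a space of dimension $r-1$, so its kernel
has dimension at least two. This kernel meets $\partial R$ only in zero, as all
lowest weights are positive. Hence $R/\partial R$ has dimension at least two at
every spin $s\geq\frac32$. Any set of differential generators of $V$ spans
$R/\partial R$, and Theorem 1 is proved.

The theorem is sharp in both of its alternatives. The minimal $N=4$ SCA satisfies
(H1)--(H3) with eight generators. For an infinite example take eight free bosons
$j$ and eight free fermions $\psi$, as in the light-cone superstring \cite{GS}.
Under the quantum operator product their bilinears close linearly, with $c=12$.
The polynomial algebra on these bilinears is a Poisson algebra without
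spin-$\frac12$ fields. It satisfies (H1)--(H3) with $N=8$ and
$Q_i=\mathrm{Re}\,(\overline{\tau_ij}\,\psi)$, in the octonionic notation of the
next section.

\section{THE SUGAWARA CONSTRUCTION AND THE OCTONIONIC JACOBIAN}

Repeated indices are summed from now on. Let $\tau_0=1$ and
$\tau_a\tau_b=-\delta_{ab}+C_{abc}\tau_c$, for $a,b,c=1,\dots,7$. As in
\cite{Top}, the antisymmetric tensor $C_{abc}$ equals $1$ on
\[
123,\quad147,\quad165,\quad246,\quad257,\quad354,\quad367.
\]
The non-associative $N=8$ SCA is generated by $T$ and the primary fields
$Q_0,\dots,Q_7$ and $J_a$. Its brackets are (\ref{QQ}), with $J_{0a}=J_a$ and
$J_{ab}=-C_{abc}J_c$, together with
\begin{equation}\label{sca}
[J_{a\,\lambda}J_b]=2C_{abc}J_c-\tfrac c3\delta_{ab}\lambda,\qquad
[J_{a\,\lambda}Q(v)]=-Q(v\tau_a),
\end{equation}
where $Q(v_i\tau_i)=v_iQ_i$. For $c=-6$ this is eq.\ (6) of \cite{CRT2}, whose
supercurrents and currents have been multiplied here by $2$ and $-2$.

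The operators $\rho_a=J_{a(0)}$ satisfy $\rho_1\rho_2Q_4=Q_5$ and
$\rho_2\rho_1Q_4=\rho_3Q_4=-Q_5$. Hence
\begin{equation}\label{jac}
\Jac(J_{1\,\lambda}J_{2\,\mu}Q_4)=4Q_5.
\end{equation}

\medskip\noindent
\textbf{Theorem 2.} \emph{Let $A$ be the algebra of differential polynomials in
fields of spins $\frac12$ and $1$. Give it any bracket as in section 2 whose
jacobian has no constant term. Then no fields of $A$ with spins $2,\frac32,1$
satisfy the non-associative $N=8$ SCA with $c\neq0$.}

\medskip
The theorem covers the superaffine algebra
\begin{equation}\label{aff}
[\psi_{i\,\lambda}\psi_j]=k\delta_{ij},\quad
[j_{i\,\lambda}\psi_j]=f_{ijl}\psi_l,\quad
[j_{i\,\lambda}j_j]=f_{ijl}j_l+k\delta_{ij}\lambda
\end{equation}
for any totally antisymmetric $f$ and any level $k$. Indeed the constant terms of
its jacobian cancel by the antisymmetry of $f$, and the same holds for an
indefinite invariant metric. The Malcev algebra of \cite{Top,CRT} is the case
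$f=2C$. For that algebra a computer calculation with a covariant ansatz found no
solution at finite $k$ \cite{CRT}.

To prove the theorem, note that $\Jac$ takes values in $A_+[\lambda,\mu]$ and
obeys the Leibniz rule. Modulo $A_+^2$ it therefore depends only on its
arguments modulo $A_+^2$. In any realization, the linear part of $J_a$ is a
spin-$1$ field $\hat\jmath_a$. The linear part of $Q_i$ is the derivative of a
spin-$\frac12$ field $\hat\psi_i$.

By spin counting,
$\theta=\Jac(\hat\jmath_{1\,\lambda}\hat\jmath_{2\,\mu}\hat\psi_4)$ is a
spin-$\frac12$ field independent of $\lambda$ and $\mu$. The linear part of
(\ref{jac}) reads
\[
(\lambda+\mu+\partial)\theta=4\hat\psi_5'.
\]
The coefficient of $\lambda$ gives $\theta=0$, and then $\hat\psi_5=0$. So
$Q_5\in A_+^2$, and $[Q_{5\,\lambda}Q_5]$ has no constant term. This forces $c=0$
and completes the proof.

The limit $k\to\infty$ does not avoid the obstruction. Put
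$(\psi,j)=k(\tilde\psi,\tilde\jmath)$ and multiply the bracket by $k$, as that
limit prescribes. Then $k$ disappears from (\ref{aff}). It also disappears from
the fields $T,Q$ and the extra terms $X_1,X_2$ displayed in \cite{Top}, where
every monomial of degree $d$ carries a factor $k^{-d}$. The limit is thus an
approximation for small $\tilde\psi,\tilde\jmath$. The discarded term $X_2$ is
of the same order as the quartic term kept in $T$.

\section{AN APPLICATION: THE MAXIMAL SUPERSYMMETRY OF KdV}

By Theorem 1, a hamiltonian super-KdV equation with finitely many fields, whose
bracket satisfies (H1)--(H3), has at most four supersymmetries. The
non-associative SCA escapes only because its $D_i$ are not all derivations of the
bracket. But then the invariance of a hamiltonian no longer implies the invariance
of its flow, and the flow has to be examined directly.

In the algebra (\ref{QQ}), (\ref{sca}), collect the real fields into octonions
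$Q=Q_i\tau_i$, $J=J_a\tau_a$ and $u=2T+J'$. The operators $D_v=v_iD_i$ act by
\begin{equation}\label{mult}
D_vQ=vu,\qquad D_vu=\bar vQ',\qquad D_vJ=\mathrm{Im}(\bar vQ).
\end{equation}
They satisfy the $N=8$ supersymmetry algebra. For imaginary indices,
\begin{gather}
D_aJ_b=-\delta_{ab}Q_0+C_{abc}Q_c,\qquad D_aQ_0=-J_a',\nonumber\\
D_aQ_b=2\delta_{ab}T-C_{abc}J_c',\qquad D_aT=\tfrac12Q_a'.\label{comp}
\end{gather}
A \emph{flow} is an even derivation of the algebra of differential polynomials in
these fields which commutes with $\partial$. It need not be hamiltonian.

\medskip\noindent
\textbf{Theorem 3.} \emph{(a) If a flow commutes with the $D_v$ for all $v$ in a
seven-dimensional subspace, then $\dot T$ contains no term $TT'$.}

\emph{(b) The KdV flow of \cite{Top,CRT2} commutes with $D_v$ if and only if $v$
is real.}

\emph{(c) The flow (\ref{kdv6}) below commutes with $D_1,\dots,D_6$ and reduces to
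KdV.}

\medskip
Let me start with (a). By triality \cite{Har}, the rules (\ref{mult}) are
covariant under the group $Spin(7)$ which rotates $v$ and $Q$ as spinors, rotates
$J$ as a vector and fixes $T$. This group is transitive on the unit octonions. We
may therefore assume that the subspace is that of the imaginary octonions.

The $D_a$ are linear and homogeneous. So the part of the flow which is quadratic
and raises the spin by three commutes with them separately. Average this part over
the automorphism group $G_2$, which does not change the coefficient of $TT'$ in
$\dot T$. For the averaged flow, $F_b=\dot J_b$ has the form
\begin{align}
F_b={}&\alpha_1J_bT'+\alpha_2J_b'T+\beta\,C_{bcd}J_cJ_d''\nonumber\\
&+\gamma_1Q_0'Q_b+\gamma_2Q_0Q_b'+\kappa\,C_{bcd}Q_cQ_d'.
\end{align}

Since $D_1J_2=Q_3=D_6J_7$, we must have $D_1F_2-D_6F_7=0$. By (\ref{comp}), the
terms of this difference which involve the pairs $(J_1,Q_2)$ and $(J_2,Q_1)$ are
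\begin{align*}
&2\beta\,J_1Q_2''-(\kappa+\gamma_2)J_1'Q_2'-(2\beta+\kappa+\gamma_1)J_1''Q_2\\
&+(\tfrac12\alpha_1-\beta)J_2Q_1''+(\tfrac12\alpha_2+2\kappa)J_2'Q_1'
+(2\kappa+\beta)J_2''Q_1.
\end{align*}
The first coefficient gives $\beta=0$ and the last gives $\kappa=0$. The other four
then give $\alpha_1=\alpha_2=\gamma_1=\gamma_2=0$. So the averaged flow annihilates
the $J_a$. By (\ref{comp}) it annihilates the $Q_i$ and $T$ as well, which
proves (a).

For (b), the flow of \cite{Top,CRT2} is $G_2$-covariant and contains $TT'$; see
eq.\ (16) of \cite{CRT2}. The set of $v$ for which it commutes with $D_v$ is a
$G_2$-invariant subspace. By (a) it cannot contain the imaginary octonions, so it
consists of real $v$. The failure can be seen directly: their $\dot J_b$ has
$\beta\neq0$.

Conversely, any two generators lie together with $Q_0$ in a quaternionic
subalgebra. This is a minimal $N=4$ SCA, where the Jacobi identity holds. Hence
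$Q_0$ is a Jacobi field. The hamiltonian is invariant under $D_0$ \cite{CRT2}, so
$D_0$ commutes with the flow.

For (c), use the splitting $\mathbf O=\mathbf C\oplus\mathbf C^3$ defined by
$\tau_7$. With $k,l,m=1,2,3$, put
\begin{gather*}
z=2T+iJ_7',\qquad\xi_k=Q_k-iQ_{k+3},\qquad w_k=-J_k-iJ_{k+3},\\
\zeta=Q_0-iQ_7,\qquad d_k=\tfrac12(D_k-iD_{k+3}).
\end{gather*}
A bar now denotes complex conjugation, which keeps the order of the factors. The
only non-zero anticommutators are $\{d_k,\bar d_l\}=\delta_{kl}\partial$. The rules
(\ref{comp}) become
\begin{equation}\label{chiral}
\begin{aligned}
d_kz&=\xi_k', & d_k\xi_l&=\epsilon_{klm}w_m', & d_kw_l&=\delta_{kl}\zeta, & d_k\zeta&=0,\\
\bar d_kz&=0, & \bar d_k\xi_l&=\delta_{kl}z, & \bar d_kw_l&=-\epsilon_{klm}\xi_m, & \bar d_k\zeta&=w_k',
\end{aligned}
\end{equation}
together with $2i\,d_kJ_7=\xi_k$ and the complex conjugates. Define
\begin{align}
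Z&=z^2+2iJ_7z'+\xi_l'\bar\xi_l+w_l'\bar w_l'-\zeta\bar\zeta',\nonumber\\
\Xi_k&=z\xi_k+2iJ_7\xi_k'-\epsilon_{klm}w_l'\bar\xi_m+\zeta\bar w_k',\nonumber\\
W_k&=2iJ_7w_k'+\tfrac12\epsilon_{klm}\xi_l\xi_m+\zeta\bar\xi_k,\nonumber\\
\Theta&=2iJ_7\zeta'-\bar z\zeta+w_l'\xi_l.
\end{align}
The $N=6$ KdV equation is
\begin{equation}\label{kdv6}
\begin{aligned}
\dot z&=z'''+3Z', & \dot\xi_k&=\xi_k'''+3\Xi_k',\\
\dot w_k&=w_k'''+3W_k', & \dot\zeta&=\zeta'''+3\Theta',
\end{aligned}
\end{equation}
where the imaginary part of the first equation is read as
$\dot J_7=J_7'''+3\,\mathrm{Im}\,Z$.

It is enough to show that $(Z,\Xi,W,\Theta)$ transform by (\ref{chiral}) as
$(z,\xi,w,\zeta)$ do. First,
\begin{align*}
\bar d_kZ={}&-\bar\xi_kz'+(z'\bar\xi_k-\epsilon_{klm}\xi_l'\bar w_m')\\
&+(\epsilon_{klm}\xi_l'\bar w_m'+w_k'\bar\zeta')-w_k'\bar\zeta'=0.
\end{align*}
Using $z-\bar z=2iJ_7'$, we then find
\begin{align*}
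d_kZ={}&2z\xi_k'+z'\xi_k+2iJ_7\xi_k''-\bar z\xi_k'\\
&-\epsilon_{klm}(w_l''\bar\xi_m+w_l'\bar\xi_m')+\zeta'\bar w_k'+\zeta\bar w_k''=\Xi_k',\\
d_1\Xi_2={}&(\xi_1\xi_2)'+(z-\bar z)w_3'+2iJ_7w_3''+(\zeta\bar\xi_3)'=W_3',\\
d_3W_3={}&w_3'\xi_3+2iJ_7\zeta'+w_2'\xi_2+w_1'\xi_1-\bar z\zeta=\Theta.
\end{align*}
The cyclic permutations of the last two lines hold in the same way. The remaining
relations follow from these, from the anticommutators of $d_k$ and $\bar d_k$, and
from the injectivity of $\partial$. Invariance of the equation for $J_7$ follows from
that of its derivative.

Setting all fields but $T$ to zero is consistent, and leaves
$\dot z=z'''+6zz'$ for the real field $z=2T$. Keeping also a real $\xi_1$ gives the
$N=1$ equation of Manin and Radul and of Mathieu \cite{MRM}. This completes the
proof of Theorem 3.

\section{CONCLUSIONS}

The bound $N\leq4$ does not depend on the linearity of the superconformal algebra,
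nor on assuming the Jacobi identity. Under (H3), conformal invariance and
supersymmetry of the bracket already imply it, unless the algebra has generators of
all higher spins. For the octonionic algebra, a single component of the jacobian
excludes an exact Sugawara construction. Its sixteen fields carry a KdV equation
with six supersymmetries, and none with seven or eight.

Several questions remain. I have not treated algebras which both contain
spin-$\frac12$ fields and have an indefinite two-point form. For them the argument
of section 4 applies whenever the $\phi_{ijk}$ vanish, but the lemma is not proved.
Theorem 1 also leaves open whether an algebra with infinitely many generators can
support a hamiltonian KdV flow with $N\geq5$. Finally, I claim neither a hamiltonian
structure nor integrability for (\ref{kdv6}). A classification of all $N=5$ and
$N=6$ flows on the octonionic multiplet would show which of them have higher
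symmetries.

\end{document}
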